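# Three involutions suffice: factorization and reversibility of interval exchange transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every interval exchange transformation with zero Sah–Arnoux–Fathi invariant is a product of three involutions and is a single commutator. Both numbers are optimal. More precisely, every such map is a product of two maps whose nontrivial orbits have prescribed sizes $p,q\ge2$, provided $(p,q)\ne(2,2)$. The same results hold for all interval exchanges with flips. We also construct, for every $k\geq 1$, a minimal reversible interval exchange all of whose reversers have order $2^k$. This answers the two questions of O'Farrell and Short for the group of interval exchanges.

## 1. Introduction

Let $\mathcal G$ be the group of interval exchange transformations (IETs) of $[0,1)$, and let $\mathcal G_0$ be the kernel of the Sah–Arnoux–Fathi invariant. By work of Sah, Arnoux and Vorobets, $\mathcal G_0$ is simple, equals $[\mathcal G,\mathcal G]$, and is the subgroup generated by the involutions (see [V]). Let $\overline{\mathcal G}$ be the group of IETs with flips, in which maps that agree off a finite set are identified.

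We count the identity as an involution. An element $h$ *reverses* $f$ if $hfh^{-1}=f^{-1}$. An element is *reversible* if it has a reverser, and *strongly reversible* if some involution reverses it. The latter means that it is a product of two involutions.

O'Farrell and Short [OS] ask two questions about any group. Is every product of involutions a product of boundedly many? Is every reversible element strongly reversible?

### Previous results

Guelman and Liousse [GL1] answered both questions for the virtually abelian subgroups $(\mathbb S^1)^n\rtimes\mathcal S_n$ of $\mathcal G$. For $\mathcal G$ itself they obtained partial answers.

- A reversible IET has a reverser that is an involution or has finite order divisible by 4. Hence it is a product of four involutions.
- A 3-IET in $\mathcal G_0$ is a product of two involutions. The members of a special family of 4-IETs need at least three and at most six.

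In [GL2] they proved that every element of $\overline{\mathcal G}$ is a product of 6 commutators and, in the appendix to the arXiv version, of 12 involutions. They left open whether commutator length is bounded on $\mathcal G_0$. They showed that if it is bounded, even only in terms of the number of discontinuities, then it is at most 5.

To my knowledge these are the best results to date. In particular, no uniform bound on $\mathcal G_0$ was known for either involution length or commutator length.

### New results

**Theorem A.** Let $r\ge2$ and $m_1,\dots,m_r\ge2$ be integers with $(m_1,\dots,m_r)\neq(2,2)$. Every $f\in\mathcal G_0$ can be written as $f=a_1\cdots a_r$, where $a_i\in\mathcal G_0$ has the same support as $f$ and every $a_i$-orbit in this support has exactly $m_i$ points.

**Corollary B.** Let $f\in\mathcal G_0$. Conjugates below are taken in $\mathcal G_0$.

1. $f$ is a product of three conjugates of the rotation by $1/2$. Some elements of $\mathcal G_0$ are not products of two involutions.
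2. For every $p\ge3$, $f$ is a product of two conjugates of the rotation by $1/p$.
3. $f$ is a commutator of two elements of $\mathcal G_0$.
4. For any nontrivial words $w_1,w_2$ in a free group, $f$ is the product of a value of $w_1$ on $\mathcal G_0$ and a value of $w_2$ on $\mathcal G_0$.
5. If $g\in\mathcal G_0$ is nontrivial and $\theta=|\operatorname{supp}f|/|\operatorname{supp}g|$, then $f$ is a product of at most $6\lceil3\theta/2\rceil$ conjugates of $g^{\pm1}$.

Items 2, 3 and 4 are the analogues of Thompson's conjecture, Ore's conjecture and the Waring theorem of Larsen, Shalev and Tiep for finite simple groups. Item 5 is sharp up to a constant factor, since at least $\lceil\theta\rceil$ conjugates are needed to cover the support of $f$. That obstruction was observed by Cornulier (see [GL2]).

**Theorem C.** For every $k\ge1$ there is a minimal reversible $F\in\mathcal G$ all of whose reversers in $\mathcal G$ have order exactly $2^k$.

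Thus reversible IETs need not be strongly reversible. The second alternative in the theorem of [GL1] does occur, and the order of the reverser cannot be bounded.

**Theorem D.** Theorem A and Corollary B hold with $\overline{\mathcal G}$ in place of $\mathcal G_0$.

So the bounds 6 and 12 of [GL2] become the optimal values 1 and 3.

### Method

The main new step is in Section 3. We show that the $\mathbb Q$-bilinear relations behind the Sah–Arnoux–Fathi invariant hold between rotations up to a bounded number of involutions. The bound does not depend on the lengths of the circles or on the rational coefficients. This bounds involution length in terms of the number of exchanged intervals.

Section 4 makes the bound uniform. It follows the strategy of [GL2], which rests on the displacement idea of [DV] (see also [BIP]). Section 5 turns the uniform bound into the optimal factorization. Section 6 proves Theorem C, and Section 7 treats flips.

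Factorizations into three involutions or two periodic maps are known in the measurable and Borel settings [R, M]. Those results do not produce factors with finitely many pieces.

## 2. Preliminaries

A *domain* is a finite, possibly empty, union of bounded intervals $[a,b)\subset\mathbb R$. Its length is written $|X|$. Finite disjoint unions of domains, such as $X\times Y$ with $Y$ finite, are regarded as domains by placing the parts apart from each other in $\mathbb R$.

An *isomorphism* of domains is a bijection that is a translation on each of finitely many half-open intervals, called its *pieces*. Two domains are isomorphic exactly when they have the same length. Let $\mathcal G(X)$ be the group of automorphisms of $X$. For a subdomain $B\subset X$ we regard $\mathcal G(B)$ as a subgroup of $\mathcal G(X)$, extending by the identity.

If $X\neq\emptyset$, concatenating the components of $X$ and rescaling identifies $\mathcal G(X)$ with $\mathcal G$. This does not increase numbers of pieces.

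We use three known facts.

**(F1)** (Sah, Arnoux–Fathi; see [A1, V].) If $f$ translates its pieces $J$ by $t_J$, put
$$\operatorname{SAF}(f)=\sum_J|J|\otimes t_J\in\mathbb R\otimes_{\mathbb Q}\mathbb R .$$
This defines a homomorphism on $\mathcal G(X)$, invariant under isomorphisms of domains.

**(F2)** (Mayer, Keane, Arnoux; see [A1] and [GL1, §6.1].) For $f\in\mathcal G(X)$, the domain $X$ is a finite disjoint union of invariant subdomains on each of which either all orbits have the same finite size, or all orbits are dense. Those of the second kind are the *minimal components*.

**(F3)** (Arnoux–Yoccoz [AY, A2].) Let $\eta>0$ satisfy $\eta+\eta^2+\eta^3=1$, and cut $[0,1)$ into intervals of lengths $\eta,\eta^2,\eta^3$. Let $t$ exchange the two halves of each, and let $s$ be the rotation by $1/2$. Then $st$ is minimal.

Write $\mathcal G_0(X)$ for the kernel of SAF. It contains all elements of finite order and is respected by rescaling.

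A *swap* exchanges two adjacent intervals and fixes everything else. If their lengths are $a$ and $b$, from left to right, its invariant is $a\wedge b=a\otimes b-b\otimes a$. Sorting by adjacent transpositions shows that an IET of an interval with $m$ pieces is a product of at most $m^2$ swaps, each involving two of the lengths of the pieces. Since $a\wedge b=k^2\,(a/k)\wedge(b/k)$, the image of SAF is the same $\mathbb Q$-vector space for all nonempty domains.

### Elements of finite order

Let $C_n(X)$ be the set of elements of $\mathcal G(X)$ all of whose orbits in $X$ have exactly $n$ points. In particular $C_n(\emptyset)=\{\mathrm{id}\}$.

Every finite group $K$ acts freely on every domain $X$ by IETs, because $X\cong D\times K$ for a domain $D$ of length $|X|/|K|$.

**Lemma 2.1.** Let $n,p,q\ge2$.

(a) If $A,A'\subset X$ are subdomains of equal length, then every element of $C_n(A)$ is conjugate in $\mathcal G_0(X)$ to every element of $C_n(A')$.

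(b) Every element of finite order is a product of two involutions.

(c) $C_n(X)\subset C_p(X)\,C_q(X)$.

*Proof.* Let $f\in C_n(A)$, and let $D$ be the subdomain of points that are leftmost in their orbits. Then $f$ is isomorphic to the map $(x,j)\mapsto(x,j+1)$ on $D\times\mathbb Z/n$. This gives the conjugacy (a) in $\mathcal G(X)$. For $g\in\mathcal G(D)$, the map $g\times\mathrm{id}$ commutes with $f$ and has invariant $n\operatorname{SAF}(g)$. So, when $A\ne\emptyset$, we can correct the conjugator to have zero invariant. The case $A=\emptyset$ is trivial.

Part (b) follows from (F2), since $j\mapsto j+1$ is the product of $j\mapsto1-j$ and $j\mapsto-j$.

For (c) we use the classical fact that some finite group contains elements of orders $p$ and $q$ whose product has order $n$. To see this, take a finite field $\mathbb F$ with elements $\lambda,\mu,\nu$ of multiplicative orders $2p,2q,2n$. Choose $t\in\mathbb F$ so that the product of
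$$\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\mu&0\\t&\mu^{-1}\end{pmatrix}$$
has trace $\nu+\nu^{-1}$, and pass to $\mathrm{PSL}_2(\mathbb F)$. A free action of this group on $X$ shows that $C_p(X)C_q(X)$ meets $C_n(X)$. Now apply (a). ∎

### First return maps

Given $g\in\mathcal G(B)$ and a right-continuous step function $\tau:B\to\{1,2,\dots\}$, the *tower* $g^\tau$ is the IET of $\{(x,l):x\in B,\ l\in\mathbb Z,\ 0\le l<\tau(x)\}$ defined by
$$g^\tau(x,l)=\begin{cases}(x,l+1)&\text{if }l+1<\tau(x),\\(gx,0)&\text{otherwise.}\end{cases}$$

A *section* for $f\in\mathcal G(X)$ is a subdomain that meets every infinite orbit. The following facts are standard, but we need their uniformity.

**Lemma 2.2.** Let $f\in\mathcal G(X)$ have $m$ pieces, and let $B\subset X$ be a union of $k$ half-open intervals.

(a) The first return time $\tau$ to $B$ is a step function, and the first return map $f_B$ is an element of $\mathcal G(B)$ with at most $2m+4k$ pieces. The restriction of $f$ to the union of the orbits meeting $B$ is isomorphic to $(f_B)^\tau$.

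(b) If $B$ is a section, then $f_B^{-1}f$ has finite order. In particular $\operatorname{SAF}(f_B)=\operatorname{SAF}(f)$.

(c) There are sections that consist of one interval in each minimal component, have arbitrarily small length, and have arbitrarily large minimum return time.

*Proof.* (a) Let $E$ consist of the left endpoints of the pieces of $f$ and the endpoints of the intervals of $B$ that lie in $X$. Then $|E|\le m+2k$. Cut $B$ at the points of $E\cap B$. For each $y\in E$, also cut it at the first point of $f^{-1}y,f^{-2}y,\dots$ that lies in $B$, if there is one. This gives at most $2|E|$ intervals.

Let $J$ be one of them. By induction, up to and including the first time that an iterate of $J$ meets $B$ again, each iterate is a translate of $J$ with no point of $E$ in its interior. That time is finite by Poincaré recurrence, and all of $J$ returns then. So $f_B$ is an injective piecewise translation of $B$, hence a bijection. The map $(x,l)\mapsto f^lx$ is the required isomorphism.

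(b) The map $f_B^{-1}f$ cyclically permutes each column $\{f^lx:0\le l<\tau(x)\}$. Outside the tower it equals $f$, which has finite order there by (F2).

(c) Choose a point $x_i$ in each minimal component and let $B=\bigcup_i[x_i,x_i+\varepsilon)$. For any $L$, the points $f^lx_i$ with $0\le l\le L$ are distinct. By right continuity, $B,fB,\dots,f^LB$ are disjoint for small $\varepsilon$. ∎

## 3. A bound in terms of the number of pieces

For $f\in\mathcal G$, let $\ell(f)$ be the least number of involutions with product $f$, with $\ell(f)=\infty$ if there is no such product. Then $\operatorname{dist}(f,g)=\ell(f^{-1}g)$ is a bi-invariant metric with values in $[0,\infty]$. By Lemmas 2.1(b) and 2.2(b),
$$\operatorname{dist}(f,f_B)\le2\quad\text{for every section }B\text{ of }f.\tag{1}$$

In this section $f\approx g$ means that $\operatorname{dist}(f,g)$ is at most an **absolute constant**, independent of all maps and parameters involved. Such relations can be inverted, and a bounded number of them can be multiplied or chained.

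**Lemma 3.1.** For all $f,g\in\mathcal G$ we have $\operatorname{dist}(f,gfg^{-1})\le8$. In particular $fg\approx gf$.

*Proof.* Choose a section $B$ for $f$ with $|B|\le1/3$. Choose an isomorphism $\phi$ from $B$ onto a subdomain $A\subset[0,1)$ disjoint from $B\cup gB$. Let $s$ be the involution exchanging $B$ and $A$ through $\phi$. Let $t$ be the involution exchanging $A$ and $gB$ through $g\phi^{-1}$.

Then $ts=g$ on $B$, so $gf_Bg^{-1}=ts\,f_B\,st$. This is at distance at most 4 from $f_B$. Now apply (1) twice. ∎

We next compare IETs on domains of arbitrary length, without rescaling. A *model* of $f\in\mathcal G(X)$ is an element $\phi f_B\phi^{-1}\in\mathcal G$, where $B$ is a section for $f$ and $\phi$ is an isomorphism from $B$ onto a subdomain of $[0,1)$. Models exist by Lemma 2.2(c).

**Lemma 3.2.** Any two models $g,g'$ of the same map satisfy $g\approx g'$.

*Proof.* Two models coming from the same section are conjugate in $\mathcal G$, so Lemma 3.1 applies to them. If $B'\subset B$ are sections for $f$, then $B'$ is a section for $f_B$ and $(f_B)_{B'}=f_{B'}$. By (1), models coming from nested sections are therefore at bounded distance.

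Given any two sections $B_1,B_2$ of length at most 1, apply Lemma 2.2(c) to $f_{B_i}$ to find sections $B_i'\subset B_i$ for $f$ of length at most $1/2$. Then use the chain
$$B_1\supset B_1'\subset B_1'\cup B_2'\supset B_2'\subset B_2 .\qquad∎$$

Write $[f]$ for any model of $f$. Isomorphic maps have the same models, and $[f]\approx f$ for $f\in\mathcal G$. If $B$ is a section of any length, every model of $f_B\in\mathcal G(B)$ is a model of $f$. Hence
$$[f_B]\approx[f].\tag{2}$$

For $f\in\mathcal G(X)$, an integer $k\geq1$ and a right-continuous step function $c:X\to\mathbb Z/k$, define an IET of $X\times\mathbb Z/k$ by
$$(f\ltimes c)(x,j)=(fx,\ j+c(x)).$$

**Lemma 3.3.** For any two such functions $c,c'$ we have $[f\ltimes c]\approx[f\ltimes c']$. The constant is independent of $k$.

*Proof.* Choose a section $B$ for $f$ with $|B|\le1/k$. Then $B\times\mathbb Z/k$ is a section for both maps and has length at most 1. The two return maps have the form $f_B\ltimes e$ and $f_B\ltimes e'$. They differ by the factor $\mathrm{id}\ltimes(e'-e)$, which has finite order. Using the same embedding in $[0,1)$ for both, we obtain models at distance at most 2. ∎

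For $a>0$ and $b\in\mathbb R$, let $R_{a,b}$ be the rotation $x\mapsto x+b \bmod a$ of $[0,a)$. Define elements of $\mathcal G$ by
$$\langle a,b\rangle=[R_{a,b}],\qquad\langle-a,b\rangle=\langle a,-b\rangle,\qquad\langle0,b\rangle=\mathrm{id}.$$

**Lemma 3.4.** For all $a,a',b,b'\in\mathbb R$ and $\rho\in\mathbb Q$:

1. $\langle a,\rho a\rangle\approx\mathrm{id}$;
2. $\langle\rho a,b\rangle\approx\langle a,\rho b\rangle$;
3. $\langle a,b+b'\rangle\approx\langle a,b\rangle\langle a,b'\rangle$;
4. $\langle a,b\rangle\approx\langle b,a\rangle^{-1}$;
5. $\langle a+a',b\rangle\approx\langle a,b\rangle\langle a',b\rangle$.

*Proof.* In items 1–3 the definition reduces us to $a>0$.

*Item 1.* The rotation has finite order, so the empty set is a section.

*Item 2.* First let $\rho=k$ be a positive integer, and put $R=R_{a,b}$. Write the points of $[0,ka)$ as $x+ja$ with $x\in[0,a)$. In these coordinates $R_{ka,b}=R\ltimes c$, where $c(x)=\lfloor(x+b)/a\rfloor \bmod k$.

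On the other hand, $[0,a)\times\{0\}$ is a section for $R\ltimes1$, with return map $R^k=R_{a,kb}$. By Lemma 3.3 and (2),
$$\langle ka,b\rangle\approx[R\ltimes c]\approx[R\ltimes1]\approx\langle a,kb\rangle .$$

For $\rho=k/l>0$ apply this twice:
$$\langle ka/l,\,b\rangle\approx\langle a/l,\,kb\rangle\approx\langle a,\,kb/l\rangle .$$
Negative $\rho$ follows from the definition, and $\rho=0$ from item 1.

*Item 3.* Choose an integer $k\ge a$. By item 2, $\langle a,b\rangle\approx R_{a/k,\,kb}$, where the right side is regarded as an element of $\mathcal G$. The map $b\mapsto R_{a/k,\,kb}$ is a homomorphism, so the claim follows.

In particular,
$$\langle-a,b\rangle=\langle a,-b\rangle\approx\langle a,b\rangle^{-1}.\tag{3}$$

*Item 4.* By (3) and item 1 we may assume $a,b>0$. Let $S$ be the swap of $[0,a)$ and $[a,a+b)$. Each of these intervals meets every orbit of $S$. The return map to the first is $R_{a,b}$, and the return map to the second is isomorphic to $R_{b,-a}$. Hence
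$$\langle a,b\rangle\approx[S]\approx\langle b,-a\rangle\approx\langle b,a\rangle^{-1}.\tag{4}$$

*Item 5.* This follows from items 3 and 4 and Lemma 3.1. ∎

**Proposition 3.5.** For every $m$ there is $N(m)$ such that every $f\in\mathcal G_0$ with at most $m$ pieces is a product of $N(m)$ involutions.

*Proof.* Write $\approx_m$ for a distance bounded in terms of $m$ alone. Express $f$ as a product of at most $m^2$ swaps. By (4),
$$f\approx_m\prod_i\langle a_i,b_i\rangle,\qquad \sum_i a_i\wedge b_i=\operatorname{SAF}(f)=0,$$
where the $a_i,b_i$ are lengths of pieces of $f$.

Let $e_1,\dots,e_n$ be a basis of the $\mathbb Q$-span of these lengths, so $n\le m$. Write
$$\sum_i a_i\otimes b_i=\sum_{s,t}\rho_{st}\,e_s\otimes e_t,\qquad\rho_{st}\in\mathbb Q .$$
The vanishing of the invariant says that $\rho_{st}=\rho_{ts}$.

Expand each $\langle a_i,b_i\rangle$ in this basis by items 3 and 5 of Lemma 3.4. Move the rational coefficients to the second entry by item 2. Reorder the factors by Lemma 3.1, and collect terms by item 3. The number of steps is bounded in terms of $m$, and each step has absolutely bounded cost, whatever the coefficients. Thus
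$$f\approx_m\prod_s\langle e_s,\rho_{ss}e_s\rangle\ \prod_{s<t}\Big(\langle e_s,\rho_{st}e_t\rangle\langle e_t,\rho_{st}e_s\rangle\Big).$$

Each diagonal factor is $\approx\mathrm{id}$ by item 1. Each pair is $\approx\mathrm{id}$ because
$$\langle e_t,\rho e_s\rangle\approx\langle\rho e_t,e_s\rangle\approx\langle e_s,\rho e_t\rangle^{-1}.$$
Hence $f\approx_m\mathrm{id}$. ∎

## 4. A uniform bound

**Proposition 4.1.** For every domain $X$, each element of $\mathcal G_0(X)$ is a product of seven involutions. Consequently, for every $p\ge2$,
$$\mathcal G_0(X)=C_p(X)^{14}.\tag{5}$$

*Proof.* We may assume $X=[0,1)$. Let $f\in\mathcal G_0$ have $m$ pieces and $k$ minimal components. If $k=0$, use Lemma 2.1(b). Otherwise put $N=N(2m+4k)$, and choose a section $B$ consisting of $k$ intervals with $|B|\le1/N$.

By Lemma 2.2, $f_B$ has zero invariant and at most $2m+4k$ pieces. After concatenating and rescaling, Proposition 3.5 gives
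$$f_B=g_{N-1}\cdots g_1g_0$$
with involutions $g_j\in\mathcal G(B)$.

Embed $B\times\mathbb Z/N$ in $[0,1)$ so that $B\times\{0\}$ is $B$. On this subdomain put
$$g(x,j)=(g_jx,j),\qquad\sigma(x,j)=(x,j+1),$$
and extend both maps by the identity. Then $g$ is an involution and $\sigma$ has finite order, so $\ell(\sigma g)\le3$. Moreover $B$ is a section for $\sigma g$, and $(\sigma g)_B=f_B$. By (1), $\operatorname{dist}(f,\sigma g)\le4$. Hence $\ell(f)\le7$.

For (5) it suffices to show that every involution lies in $C_p(X)^2$. On its support use Lemma 2.1(c). On its fixed set $A$, write $\mathrm{id}=cc^{-1}$ with $c\in C_p(A)$. ∎

## 5. The optimal factorization

**Proposition 5.1.** Let $p\ge2$ and $q\ge3$. If $f\in\mathcal G_0(X)$ has no periodic point, then $f\in C_p(X)\,C_q(X)$.

*Proof.* We present $f$ as a tower with two heights. We then build a product of the required kind which is a tower with the same heights, and whose return map can be prescribed.

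**Step 1: finite permutations.** Put $d=p+q-2$. We construct finite sets $Y_0\subset Y_1\subset\cdots$ with permutations $\alpha_j,\beta_j$ of $Y_j$, where each $\beta_j$ has a fixed point. Let $Y_0$ be a single point.

Given $Y_j$, choose a point $y_j$ fixed by $\beta_j$. Add $q-1$ new points, and let $\kappa$ be a $q$-cycle on them and $y_j$. Add $p-1$ further points, and let $\pi$ be a $p$-cycle on them and one of the $q-1$ points just added. Extend $\alpha_j,\beta_j$ by the identity and put
$$\alpha_{j+1}=\pi\alpha_j,\qquad\beta_{j+1}=\beta_j\kappa .$$
The last $p-1$ points are fixed by $\beta_{j+1}$, so the construction continues. By induction:

- $|Y_j|=1+jd$.
- The cycles of $\alpha_j$ have length $1$ or $p$, and those of $\beta_j$ have length $1$ or $q$.
- $\alpha_j$ has $1+j(q-2)>j$ fixed points, and $\alpha_{j+1}=\alpha_j$ on $Y_j$.
- $\gamma_j=\alpha_j\beta_j$ is a single cycle on $Y_j$, and $\gamma_{j+1}=\gamma_j$ on $Y_j\setminus\{y_j\}$.

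For the last item, note that $\gamma_{j+1}=\pi\gamma_j\kappa$, and that the product of two cycles with exactly one common point is a cycle on their union.

Put $n=1+14d$ and $n'=n+d$. These are coprime. Label $Y_{15}$ by $\mathbb Z/n'$ so that $y_{14}=0$ and $\gamma_{15}(i)=i+1$. By the last item,
$$Y_{15}\setminus Y_{14}=\{1,\dots,d\},\qquad\gamma_{14}(0)=d+1,\qquad\gamma_{14}(i)=i+1\ \text{ for }d<i<n' .$$

**Step 2: a section with two return times.** We use the usual construction of an Alpern tower. By Lemma 2.2(c), $f$ has a section whose return times are all at least $nn'$. Each of its finitely many return times is a sum of terms equal to $n$ or $n'$. Cut the columns into blocks accordingly, and let $B$ be the union of the bottoms of the blocks.

Then $B=B_0\sqcup B_1$ is a section, with return time $\tau=n$ on $B_0$ and $\tau=n'$ on $B_1$. By Lemma 2.2, $f\cong(f_B)^\tau$ and $f_B\in\mathcal G_0(B)$.

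**Step 3: the factors.** Let
$$Z=(B_0\times Y_{14})\sqcup(B_1\times Y_{15})\subset B\times\mathbb Z/n' .$$
Let $a_0$ act on the second coordinate by $\alpha_{14}$ over $B_0$ and by $\alpha_{15}$ over $B_1$. Define $b_0$ in the same way from $\beta_{14}$ and $\beta_{15}$. Then $a_0b_0$ sends $(x,i)$ to $(x,i+1)$, except that it sends $(x,0)$ to $(x,d+1)$ when $x\in B_0$.

Let $U_i\times\{i\}$ and $V_i\times\{i\}$ be the sets of points of $Z$ at level $i$ fixed by $a_0$ and by $b_0$ respectively. By Step 1:

- $V_0=B_0$;
- $U_i,V_i\subset B_1$ for $1\le i\le d$;
- $U_i=B$ for at least 14 values of $i$.

Choose any $u_i\in C_p(U_i)$ and $v_i\in C_q(V_i)$, and regard them as elements of $\mathcal G_0(B)$. Define $u(x,i)=(u_ix,i)$ and $v(x,i)=(v_ix,i)$ on $Z$. The support of $u$ is exactly the fixed set of $a_0$, and likewise for $v$ and $b_0$. Therefore
$$a=ua_0\in C_p(Z),\qquad b=b_0v\in C_q(Z).$$

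Follow a point $(x,0)$ under $ab=u(a_0b_0)v$. The map $v_0$ preserves $B_0$ and $B_1$. So if $x\in B_1$, the orbit passes through all levels in order. If $x\in B_0$, it skips exactly the levels $1,\dots,d$. Thus the return time to level $0$ is $\tau$, and the return map is
$$W=u_0\,(v_{n'-1}u_{n'-1})\cdots(v_2u_2)(v_1u_1)\,v_0 .$$
This formula is also valid on $B_0$, because $u_i$ and $v_i$ fix $B_0$ pointwise for $1\le i\le d$.

The tower over level $0$ has length $n|B_0|+n'|B_1|=|Z|$, so it is all of $Z$. Hence $ab\cong W^\tau$.

**Step 4: prescribing the return map.** Select 14 indices with $U_i=B$. Let the corresponding $u_i$ vary, and fix all other choices. Then
$$W=w_0c_1w_1\cdots c_{14}w_{14},$$
where the $w_j\in\mathcal G_0(B)$ are fixed and the $c_j$ range independently over $C_p(B)$. Since $C_p(B)$ is invariant under conjugation, $W$ ranges over $C_p(B)^{14}\,w_0\cdots w_{14}$. By (5), this set is $\mathcal G_0(B)$.

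We can therefore arrange that $W=f_B$. Then $ab\cong(f_B)^\tau\cong f$. Transporting $a$ and $b$ to $X$ finishes the proof. ∎

**Proof of Theorem A.** Let $X=\operatorname{supp}f$. Suppose first that $r=2$. Sets invariant under conjugation commute with each other, so we may assume $m_2\ge3$.

By (F2), $X$ is a finite disjoint union of invariant subdomains of constant period at least 2 and one invariant subdomain without periodic points. On the former we apply Lemma 2.1(c). The restriction of $f$ to the latter has zero invariant, since the periodic part does, so Proposition 5.1 applies to it. Thus $f\in C_{m_1}(X)C_{m_2}(X)$.

If $r\ge3$, then $f\in C_{m_1}(X)C_3(X)$ by the case just proved. Repeated use of Lemma 2.1(c) gives $C_3(X)\subset C_{m_2}(X)\cdots C_{m_r}(X)$. ∎

**Proof of Corollary B.** By Lemma 2.1(a), $C_p=C_p([0,1))$ is the conjugacy class in $\mathcal G_0$ of the rotation by $1/p$.

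*Items 1 and 2.* On the support of $f$, apply Theorem A with $(2,2,2)$ or $(p,p)$. On the fixed set $A$ we have $\mathrm{id}\in C_p(A)^2$, and $\mathrm{id}\in C_2(A)^2\subset C_2(A)^3$ by Lemma 2.1(c).

That two involutions do not suffice is shown in [GL1]. It also follows from Theorem C with $k=2$, since reversible maps have zero invariant.

*Item 3.* Write $f=ab$ with $a,b\in C_3$. Then $b=ca^{-1}c^{-1}$ for some $c\in\mathcal G_0$, so $f=[a,c]$.

*Item 4.* Free groups are residually finite 3-groups, so $w_i$ takes a nontrivial value in some finite 3-group. That group has a chain of normal subgroups with successive indices 3. In the quotient by a suitable term of the chain, the value has order exactly 3.

A free action of this quotient on $[0,1)$ lies in $\mathcal G_0$ and gives a value of $w_i$ in $C_3$. So every element of $C_3$ is a value of $w_i$, and item 2 applies.

*Item 5.* Cut $\operatorname{supp}g$ into finitely many intervals $J_i$, each disjoint from its image. Put $A_0=\emptyset$ and
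$$A_i=A_{i-1}\cup\big(J_i\setminus(gA_{i-1}\cup g^{-1}A_{i-1})\big).$$
The final set $A$ satisfies $A\cap gA=\emptyset$ and $A\cup gA\cup g^{-1}A=\operatorname{supp}g$. So $|A|\ge\frac13|\operatorname{supp}g|$.

If $t$ is an involution supported in $A$, then $(tgt)g^{-1}$ is an involution whose support has length $2|\operatorname{supp}t|$. By Lemma 2.1(a), every involution whose support has length at most $\frac23|\operatorname{supp}g|$ is therefore a product of two conjugates of $g^{\pm1}$.

By Theorem A, $f$ is a product of three involutions with the same support as $f$. Each is a product of $\lceil3\theta/2\rceil$ involutions of this small kind. ∎

## 6. Reversers of order $2^k$

The first lemma is essentially contained in [GL1, §6].

**Lemma 6.1.** Let $f\in\mathcal G(X)$ be minimal, and let $g\in\mathcal G(X)$ satisfy $gfg^{-1}=f^{\pm1}$. If $g$ preserves an $f$-orbit, then $g\in\langle f\rangle$.

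*Proof.* After multiplying $g$ by a power of $f$, we may assume it fixes a point $x$. It then fixes an interval $[x,x+\varepsilon)$ pointwise, and this interval contains $f^ix$ for some $i\ne0$. If $g$ reversed $f$, we would get $f^ix=gf^ix=f^{-i}x$, which is impossible. So $g$ commutes with $f$. It therefore fixes a dense orbit pointwise and is the identity. ∎

**Lemma 6.2.** For every $k\ge1$, some minimal IET $f$ has a reverser $h$ of order $2^k$.

*Proof.* Let $s,t$ be the fixed-point-free involutions of (F3). Choose subdomains $S,T$ with $[0,1)=S\sqcup sS=T\sqcup tT$. On $[0,1)\times\mathbb Z/2^{k-1}$ define
$$h(x,j)=(sx,\ j+\mathbf 1_S(x)),\qquad h'(x,j)=(tx,\ j+\mathbf 1_T(x)).$$
Both have square $z:(x,j)\mapsto(x,j+1)$, and $h$ has order $2^k$. Put $f=hh'^{-1}$. Then
$$hfh^{-1}=zh'^{-1}h^{-1}=h'h^{-1}=f^{-1}.$$

The map $f$ projects to the minimal map $st$. So it has no periodic point, and each of its minimal components projects onto $[0,1)$. Since $z$ commutes with $f$ and is transitive on each fibre, $\langle z\rangle$ permutes the minimal components transitively.

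The reverser $h$ also permutes the minimal components. Thus both $h$ and $h^2=z$ act on them as a single cycle. Their number therefore divides $2^k$ and is odd, so it equals 1. ∎

We will remove unwanted reversers by passing to a tower. To detect them we use an invariant of orbits, in the spirit of Novak's analysis of discontinuities along orbits [N].

For a domain $X$, let $X_-$ be obtained by replacing each $[a,b)$ by $(a,b]$. For an isomorphism or a step function $g$ on $X$, let $g_-$ be its left-continuous version on $X_-$. It agrees with $g$ off a finite set, and $(gg')_-=g_-g'_-$ for isomorphisms.

Suppose $f\in\mathcal G(X)$ has no periodic point. Then neither has $f_-$. Say that an $f$-orbit $(x_i)_{i\in\mathbb Z}$ has *lag* $r\in\mathbb Z$ if there is an $f_-$-orbit $(z_i)$ with
$$z_i=x_i\ \text{ for }i\ll0,\qquad z_i=x_{i+r}\ \text{ for }i\gg0 .$$
An orbit has at most one lag, and may have none. Lags have the following properties.

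**(L1)** Isomorphisms preserve lags. Indeed, an isomorphism $g$ agrees with $g_-$ on both tails of any infinite orbit.

**(L2)** An orbit has the same lag for $f$ and for $f^{-1}$. To see this, use the sequences $x'_i=x_{-i}$ and $z'_i=z_{-i-r}$.

**(L3)** The orbits of a tower $f^\tau$ correspond bijectively to those of $f$. If $(x_i)$ has no lag, neither does the corresponding orbit. If $(x_i)$ has lag $r$, the corresponding orbit has lag
$$\sum_{i=-I}^{I+r-1}\tau(x_i)-\sum_{i=-I}^{I-1}\tau_-(z_i)\qquad\text{for all large }I.\tag{6}$$

To prove (L3), note that $(f^\tau)_-$ is the tower over $f_-$ with height $\tau_-$. Orbits of $f^\tau$ and $(f^\tau)_-$ share both tails exactly when their traces on the base do. The two sums in (6) are the times these orbits take to travel from $(x_{-I},0)=(z_{-I},0)$ to $(x_{I+r},0)=(z_I,0)$.

**Proof of Theorem C.** Take $f$ and $h$ from Lemma 6.2, realized on an interval $X$. Since $\langle f\rangle$ is torsion-free, Lemma 6.1 shows that $\langle h\rangle$ acts freely on the set of $f$-orbits.

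Let $\Lambda\subset\mathbb R$ be the countable group generated by the endpoints of the pieces of $f$ and $h$ and by their translation amounts. Call an $f$-orbit *exceptional* if it contains an endpoint of a piece of $f$. There are finitely many exceptional orbits, and they lie in $\Lambda$. Every other orbit has lag 0, with $z_i=x_i$ for all $i$.

For each exceptional orbit that has a lag $r$, fix $I_0>|r|$ such that $z_i=x_i$ for $i<-I_0$ and $z_i=x_{i+r}$ for $i\ge I_0$. Collect the points $x_i,z_i$ with $|i|\le I_0+|r|$, over all these orbits, into a finite set $E\subset\Lambda$. Let $M$ be a positive integer larger than all these values $|r|$.

Choose $u\in X\setminus\Lambda$. The points $h^ju$, for $0\le j<2^k$, are distinct and lie outside $\Lambda$. Choose $v>u$ with $v\notin\Lambda$ and $v-u\notin\Lambda$, so close to $u$ that:

- each $h^j$ is a translation on $[u,v]$;
- the intervals $h^j[u,v]$, for $0\le j<2^k$, are pairwise disjoint and miss $E$.

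The $2^{k+1}$ points $h^ju,h^jv$ then lie in distinct non-exceptional orbits. Put
$$U=\bigcup_jh^j[u,v),\qquad\tau=1+M\mathbf 1_U,\qquad F=f^\tau .$$
The tower $F$ is minimal. Since $\tau\circ h=\tau$, the formula
$$H(x,l)=(hx,\ \tau(x)-1-l)$$
defines an IET of order $2^k$. It reverses the order within each column, and $h$ reverses the order of the columns along an orbit. So $H$ reverses $F$.

We compute the lags of $F$ from (6). On an exceptional orbit that has a lag, the tails of the two sums cancel, because $\tau$ has no jump in $\Lambda$. All remaining terms equal 1, because the closure of $U$ misses $E$. So the lag is unchanged, and it is not $M$.

On a non-exceptional orbit the lag is $\sum_i(\tau(x_i)-\tau_-(x_i))$. This equals $M$ on the orbits of the $h^ju$, equals $-M$ on the orbits of the $h^jv$, and is $0$ otherwise.

Hence exactly $2^k$ orbits of $F$ have lag $M$, and $\langle H\rangle$ permutes them transitively.

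Let $g$ be any reverser of $F$. By (L1) and (L2), it permutes these orbits. So $H^{-j}g$ preserves one of them for some $j$, and Lemma 6.1 gives $g=H^jF^i$ for some $i$. As $g$ reverses $F$, the exponent $j$ is odd. Therefore $g^2=H^{2j}$, which has order $2^{k-1}$. Odd powers of $g$ reverse $F$ and so are nontrivial. Thus $g$ has order exactly $2^k$.

Concatenating and rescaling places $F$ in $\mathcal G$. ∎

## 7. Flips: proof of Theorem D

**Upper bounds.** We allow isomorphisms to reverse pieces, and work modulo finite sets.

An IET with flips $f$ of $X$ permutes the one-sided germs $x^+$ (for $x\in X$) and $x^-$ (for $x\in X_-$). Giving $x^-$ the coordinate $-x$ turns the set of germs into a domain $\hat X$, on which $f$ acts as an ordinary IET $\hat f$. Orbits and periods are now understood for $\hat f$. A section is a subdomain of $X$ whose germs meet every infinite orbit.

If $f^n$ fixes a germ, it is the identity on an interval at that germ. So (F2), applied to $\hat f$, splits $X$ into finitely many invariant subdomains of constant period and one without periodic germs.

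On a subdomain of period $n$, all but finitely many points have period exactly $n$. The proof of Lemma 2.1 therefore applies, and no correction of the invariant is needed.

The proof of Lemma 2.2(a),(b) applies with "isometry" in place of "translation", omitting the assertion about SAF. For Lemma 2.2(c), choose a germ in each minimal component of $\hat f$ and take short intervals of $X$ at these germs. Their first $L$ iterates are short intervals at distinct germs, and so are disjoint.

The analogue of Proposition 3.5 is immediate. A map with $m$ pieces is a product of one involution, which flips some of the pieces, and at most $m^2$ swaps. The swap of $J$ and $K$ is the product of two involutions: the flip of $J\cup K$, and the simultaneous flip of $J$ and of $K$. This decomposition is due to Arnoux (see [GL2]).

The proofs of the factorization statements in Sections 4 and 5 use only these ingredients. They apply unchanged with the full group of IETs with flips of each domain $X$ in place of $\mathcal G_0(X)$.

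**Two involutions do not suffice.** We construct an element that is not reversible in $\overline{\mathcal G}$.

Let $R$ be an irrational rotation of $[0,1)$. All its orbits have lag 0, with $z_i\equiv x_i \bmod 1$. Choose $0<u<v<w<1$ with $u,v,w$ in distinct orbits, and put
$$\tau=1+\mathbf 1_{[u,v)}+\mathbf 1_{[u,w)},\qquad F=R^\tau .$$
Then $F$ is minimal and $\operatorname{SAF}(F)=\operatorname{SAF}(R)\ne0$. By (6), the nonzero lags of $F$ are $2,-1,-1$.

Passing to the mirror image $F^*(y)=-F_-(-y)$ exchanges the roles of $(x_i)$ and $(z_i)$ in the definition of lag. So the nonzero lags of $F^*$ are $-2,1,1$.

Suppose an IET with flips $g$ reverses $F$. The subdomain on which $g$ preserves orientation is $F$-invariant, so it is everything or empty. If it is everything, then $\operatorname{SAF}(F)=-\operatorname{SAF}(F)$, a contradiction. If it is empty, then $x\mapsto-g(x)$ defines an orientation-preserving isomorphism from $F$ to $(F^*)^{-1}$. This contradicts (L1) and (L2). ∎
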